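# Large-data stability and sharp horizon asymptotics for wave maps on extremal Reissner–Nordström

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that smooth spherically symmetric wave maps of arbitrary size, from the extremal Reissner–Nordström exterior into any complete Riemannian manifold, converge to a constant and are stable under perturbations without symmetry. For all these solutions, and for small solutions of a larger class of semilinear systems, we prove the optimal decay rate $\tau^{-1}$ and find the leading profile. We also find the leading term of every transversal derivative along the event horizon.

## 1. Introduction

By scaling we take the mass to be $1$, so that
$$g=-D\,dv^2+2\,dv\,dr+r^2g_{S^2},\qquad D=(1-1/r)^2,\qquad r\ge1 .$$
Put $T=\partial_v$ and $Y=\partial_r$. Let $\mathcal N$ be a manifold with a torsion-free connection $\Gamma$, let $p\in\mathcal N$, and let $\phi$ denote normal coordinates at $p$. Let $G$ be a smooth vector field on $\mathcal N$ with $G=O(|\phi|^3)$. We study
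$$\Box_g\Phi^a+\Gamma^a_{bc}(\Phi)\,g^{\mu\nu}\partial_\mu\Phi^b\partial_\nu\Phi^c=G^a(\Phi).\tag{1}$$
For a Levi-Civita connection and $G=0$, this is the wave map system. For $\mathcal N=\mathbb R$, it is the equation $\Box_g\Phi=A(\Phi)g^{-1}(d\Phi,d\Phi)+O(|\Phi|^l)$ of [A], with any smooth remainder of order $l\ge3$.

### Previous results

* Aretakis [Ar] discovered the horizon instability of linear waves. Angelopoulos, Aretakis and Gajic [AAG2] found the precise late-time asymptotics of linear waves.
* Angelopoulos [A] treated the scalar equation for small spherically symmetric data. He proved global existence, decay like $v^{-3/5+\varepsilon}$, boundedness of $T\Phi$ and $Y\Phi$, and growth of higher $Y$-derivatives. He also remarked that global existence alone is immediate for spherically symmetric wave maps.
* Angelopoulos, Aretakis and Gajic [AAG1] removed the symmetry assumption for small data. Near the horizon they obtained $|\Phi|\lesssim v^{-1+\varepsilon}$. On it they obtained approximate constancy of $Y\Phi$ and linear growth of $Y^2\Phi$.
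* Angelopoulos and Unger [AU] proved small-data global existence for systems under a weaker smallness assumption, with weaker decay.

The recent work [AKU] concerns a different model, small spherically symmetric self-gravitating scalar fields.

### Results

Define
$$y=1-\frac2r,\qquad z=1-y^2,\qquad W=\frac D{r^2}=\frac{z^2}{16},\qquad \beta=\frac{3y-y^3}2 .$$
Let $x=(r-1)-(r-1)^{-1}+2\log(r-1)$ be the tortoise coordinate. It is odd in $y$, and $dy/dx=2W$. Set $t=v-x$ and $u=t-x$. Let $\tau=t-h(x)$, where $h'=\beta$ and $h-|x|\to0$ as $|x|\to\infty$.

The metric $r^{-2}g$ extends smoothly to $\mathbb R_\tau\times[-1,1]_y\times S^2$. The horizon $\mathcal H^+$ is $\{y=-1\}$, where $\tau=v$. Null infinity $\mathcal I^+$ is $\{y=1\}$, where $\tau=u$.

Fix a smooth graph $\Sigma=\{\tau=\tau_\Sigma(y)\}$ that is spacelike for $r^{-2}g$ up to the boundary. A *datum* is a smooth map $(\Phi,T\Phi)|_\Sigma:\Sigma\to T\mathcal N$ equal to $(p,0)$ on $\mathcal I^+$. We give data the $C^\infty$ topology. A solution is *global* if it is smooth on the whole future of $\Sigma$, including both boundaries, and equals $p$ on $\mathcal I^+$. The compactly supported Cauchy data of [A] are included: bend the Cauchy surface towards $\mathcal I^+$ in the region where the solution is constant.

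Let $\Omega$ denote the rotation fields, and let $Z^\nu$ be any product of $T$'s and $\Omega$'s. Write $\operatorname{av}$ for the mean over $S^2$, and put
$$\Theta_\pm(\tau,y)=\frac1{\tau\,\big(1+\tau(1\mp y)/4\big)} .$$

**Theorem A (sharp asymptotics, no symmetry).** *There is an open set $\mathcal U$ of data, containing $(p,0)$, with the following properties. Each datum in $\mathcal U$ has a unique global solution of (1). For this solution there are $H,I\in T_p\mathcal N$ such that, for all $n\ge0$, all $\nu$ and all $\delta<1/2$,*
$$Z^\nu\partial_y^n\big(r\phi+2H\Theta_--I\Theta_+\big)=O(\tau^{n-1-\delta})\qquad(\tau\to\infty),\tag{2}$$
*uniformly on $[-1,1]\times S^2$. On $\mathcal H^+$, for every $n\ge0$,*
$$Y^n\phi=n!\,(-v/2)^{n-1}H+O(v^{n-1-\delta}).\tag{3}$$
*The vector $H$ depends continuously on the datum. If, in the coordinates $\phi$, the datum is $\epsilon$ times a fixed datum, then $H=\operatorname{av}Y(r\phi)|_{\Sigma\cap\mathcal H^+}+O(\epsilon^3)$.*

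**Theorem B (large data).** *Let $\mathcal N$ be a connected Riemannian manifold with its Levi-Civita connection, and let $G=0$. If $\mathcal N$ is complete, then $\mathcal U$ contains every spherically symmetric datum, and $H$ takes every value in $T_p\mathcal N$. If $\mathcal N$ is incomplete, some spherically symmetric datum has no global solution.*

**What is new.**

1. Smallness is removed in spherical symmetry, with no curvature or topological condition on the target. Since $\mathcal U$ is open, each of these large solutions is stable without symmetry.
2. The rates $v^{-3/5+\varepsilon}$ of [A] and $v^{-1+\varepsilon}$ of [AAG1] improve to $v^{-1}$. By (3) this is optimal on the nonempty open set $\{H\ne0\}$.
3. One vector $H$ determines the leading term of every transversal derivative on the horizon: $\phi\sim-2H/v$, $Y\phi\to H$, $Y^2\phi\sim-Hv$, and so on.

Items 2 and 3 are new even for small data, except where the equation can be transformed to a linear one, as for a single equation with $G=0$.

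The papers [AAG1, AU] also allow coefficients depending on the spacetime point, which we do not treat. At fixed $r>1$, (2) gives only the upper bound $O(\tau^{-1-\delta})$.

**Borrowed ideas.** The symmetry $y\mapsto-y$ is that of Couch and Torrence [CT]. Combining local energy decay with the flat fundamental solution follows [MTT]. Combining derivative-losing decay estimates with high-order energies goes back to Klainerman [Kl]. Lemma 6 uses a ghost weight in the sense of Alinhac [Al]. The variables and the radial multiplier in §6 are covariant versions of those in [DR, Ar, A]. For stability of large spherically symmetric wave maps on $\mathbb R^{1+2}$, see Krieger [Kr].

The proofs use no earlier decay theorem on black holes.

## 2. The compactified equation

Put $\alpha=4(4-y^2)$ and $U=z/2$. Then $1-\beta^2=\alpha W$, $T=\partial_\tau$, and
$$\begin{aligned}L&:=\partial_t+\partial_x=(1-\beta)\partial_\tau+2W\partial_y,\\ \underline L&:=\partial_t-\partial_x=(1+\beta)\partial_\tau-2W\partial_y=-DY .\end{aligned}\tag{4}$$
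We have $z\simeq\langle x\rangle^{-1}$, and $W=x^{-2}+O(|x|^{-3}\log|x|)$ as $|x|\to\infty$. Also $h-|x|=\int_{|y|}^14(2+s)(1+s)^{-2}ds$. Hence $h-|x|=O(\langle x\rangle^{-1})$ and
$$\tau\le\min(u,v)\le\tau+5 .$$
Let $\Delta$ and $\nabla$ refer to the unit sphere. Define $\mathcal P\psi=-r^3\Box_g(\psi/r)$. Then
$$\begin{aligned}\mathcal P\psi&=W^{-1}L\underline L\psi+(U-\Delta)\psi\\&=\alpha\psi_{\tau\tau}+4\beta\psi_{\tau y}+3z\psi_\tau-4(W\psi_y)_y+(U-\Delta)\psi .\end{aligned}\tag{5}$$

Let the normal chart contain $\{|\phi|\le2c_0\}$. Where $\Phi$ lies in the chart, put $\psi=r\phi$. We have $\Gamma(0)=0$, $1/r=(1-y)/2$, and
$$r^2g^{-1}(d\phi,d\phi)=-\alpha\phi_\tau^2-4\beta\phi_\tau\phi_y+4W\phi_y^2+|\nabla\phi|^2 .$$
With $\bar\partial\psi=(\psi,\psi_\tau,\Omega\psi,z\psi_y)$, equation (1) therefore becomes
$$\mathcal P\psi=\mathcal F(\psi)=\mathcal C_1(y,\psi)[\psi,\psi_\tau,\psi_y]+\mathcal C_2(y,\psi)[\psi,\bar\partial\psi,\bar\partial\psi].\tag{6}$$
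The $\mathcal C_i$ are trilinear forms with coefficients smooth up to $y=\pm1$.

Use $\psi$ as the unknown near $\mathcal I^+$, and $\Phi$ elsewhere. This gives a smooth semilinear wave system on compact slices, whose boundaries are null and need no boundary conditions. The standard local theory [Hö, Ch. 6] gives:

* local existence and uniqueness;
* locally Lipschitz dependence on the data, in Sobolev norms, on bounded time intervals;
* continuation as long as the unknowns stay in a compact set and have bounded first derivatives.

Write $|f|_j=\|f(\tau,y,\cdot)\|_{H^j(S^2)}$ and $\|f\|_j=\sup_y|f|_j$. For $\tau\ge1$ set
$$\kappa=z+\tau^{-1},\qquad \mathcal D\psi=(\bar\partial\psi,\kappa\psi_y).$$
If $|\psi|\le c_0$, the Moser inequalities on $S^2$ give
$$\kappa\,|\mathcal F(\psi)|_j\lesssim_j|\mathcal D\psi|_2^2\,|\mathcal D\psi|_j .\tag{7}$$

## 3. Linear decay

Call a smooth function *forward* if it vanishes for $\tau\le1$. The upper bounds in this section lose only angular derivatives. This matters because $y$-derivatives grow in time.

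**Lemma 1.** *Let $\psi$ be forward and $0<a<1$. If $\|\psi\|_{j+2}+\|\mathcal P\psi\|_j\le A\tau^{-a}$ for $\tau\le\tau_1$, then $\|\mathcal D\psi\|_j\lesssim A\tau^{-a}$ there.*

*Proof.* Take $A=1$. By (5), $|L\underline L\psi|_j\lesssim W\tau^{-a}$. Integrate along a backward radial null ray, using primes for points on it. One of $u',v'$ is constant and at least $\tau$. So $\langle x'\rangle\gtrsim\tau$ wherever $\tau'\le\tau/2$. Since $\int W\,dx<\infty$, we get
$$|L\psi|_j+|\underline L\psi|_j\lesssim\tau^{-a}+\tau^{-1}.$$
This bounds $\psi_\tau$.

Now let $x\le0$. On the backward ray in direction $-L$ we have $1\le L\tau\le2$ and $\langle x'\rangle\simeq\langle x\rangle+\tau-\tau'$. Thus
$$|\underline L\psi|_j\lesssim\int_1^\tau\frac{\tau'^{-a}\,d\tau'}{(\langle x\rangle+\tau-\tau')^2}\lesssim\min\big(z\tau^{-a},\,z^2\tau^{1-a}\big).$$
Here $1+\beta\lesssim W$, so (4) gives $\kappa|\psi_y|_j\lesssim\tau^{-a}$. The case $x\ge0$ is symmetric. ∎

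### One spherical harmonic

Fix a spherical harmonic of degree $\ell$, and let $\lambda=\ell(\ell+1)$. On its coefficient, $W\mathcal P$ acts as
$$P=\partial_t^2-\partial_x^2+V,\qquad V=W(U+\lambda).$$
Fix $0<\delta<1/2$, and put $\mu=3/8+\delta/4$ and $\varepsilon=(1/2-\mu)/2$. Then
$$\varepsilon<\mu,\qquad \mu+\varepsilon<1/2,\qquad 4\mu+\varepsilon<2 .$$
The symbol $\lesssim_\ell$ allows a factor $C_\delta(1+\ell)^{C_0}$, with $C_0$ absolute. We write $L^2=L^2(dt\,dx)$ and $\partial=(\partial_t,\partial_x)$.

The next lemma is a Morawetz estimate of a known type; compare [Ar, HMV].

**Lemma 2.** *For forward $\psi(t,x)$,*
$$\|\langle x\rangle^{-2}\psi\|_{L^2}+\|\langle x\rangle^{-1}\partial\psi\|_{L^2}\lesssim_\ell\|\langle x\rangle P\psi\|_{L^2}.$$

*Proof.* Work in $t\le t_1$, where $\psi$ has compact support. Let $X$ be the left side and $J=X\|\langle x\rangle P\psi\|_{L^2}$. The multiplier $\psi_t$ gives
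$$\sup_t\int(|\partial\psi|^2+V\psi^2)\,dx\lesssim J .$$
Since $W^2\lesssim V$, this controls the boundary terms below.

We have $y_x=2W$ and $W_x=-yWU$. So the multiplier $y\psi_x+W\psi$ produces the bulk term
$$2W\psi_x^2-\tfrac12(W_{xx}+yV_x)\psi^2=2W\psi_x^2+\big(W^2U+\tfrac12\lambda y^2WU\big)\psi^2 .$$
Its integral is $O(J)$. By Hardy's inequality, so is $\iint\langle x\rangle^{-4}\psi^2$. The multiplier $W\psi$ then gives $\iint W\psi_t^2\lesssim(1+\lambda)J$. Hence $X^2\lesssim(1+\lambda)J$. Divide by $X$ and let $t_1\to\infty$. ∎

We compare $P$ with the flat operator $P_0=\partial_t^2-\partial_x^2+\lambda/x^2$ on each half-line. Let $\chi(x)$ be a smooth cutoff, equal to $0$ for $|x|\le1$ and $1$ for $|x|\ge2$. Put $\tilde\chi(x)=\chi(2x)$. For either cutoff $\chi_*$,
$$|P(\chi_*q)-\chi_*P_0q|+|P_0(\chi_*q)-\chi_*Pq|\lesssim_\ell\langle x\rangle^{-3+\varepsilon}|q|+1_{|x|\le2}|q_x| .\tag{8}$$
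Kirchhoff's formula in $\mathbb R^{1+3}$, applied to one spherical harmonic, gives the forward inverse of $P_0$:
$$Kf(t,x)=\frac12\int_{xx'>0}\int_{|x-x'|}^{|x+x'|}\mathsf p_\ell(\xi)\,f(t-s,x')\,ds\,dx',\qquad \xi=\frac{x^2+x'^2-s^2}{2xx'} .$$
Here $\mathsf p_\ell$ is the Legendre polynomial, so $|\mathsf p_\ell|\le1$ and $|\mathsf p_\ell'|\le\lambda/2$ on $[-1,1]$. Let $\tau'$ be the value of $\tau$ at $(t-s,x')$. For fixed $x,x'$, the kernel has three properties.

* **(K1)** Its $L^1(ds)$ norm is at most $\min(|x|,|x'|)$.
* **(K2)** Its $s$- and $x$-derivatives are measures in $s$ of mass $\lesssim_\ell1$. Indeed, the jumps are bounded, $\xi$ is monotone in $s$, and $|\partial_x\xi|\le2/\min(|x|,|x'|)$.
* **(K3)** On its support, $0\le\tau-\tau'\lesssim\langle x'\rangle$. This is Huygens' principle: $|x-x'|\le s\le|x|+|x'|$.

**Lemma 3.** *Let $\psi$ be forward, and suppose $f=P\psi$ satisfies*
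$$|f|\le\langle x\rangle^{-3+\varepsilon}\min(\langle x\rangle,\tau)\,\tau^{-2}.$$
*Then $|\psi|\lesssim_\ell\tau^{-1-\delta}$.*

*Proof.* Let $f_0=P_0(\chi\psi)$, so that $\chi\psi=Kf_0$. Put
$$X_\gamma=\big\|\tau^\gamma\langle x\rangle^{-2}(|\psi|+|\partial\psi|)\big\|_{L^2},\qquad\|q\|_*=\int\|q(\cdot,x)\|_{L^2_t}\,dx .$$
Let $0\le\gamma\le3\mu$. Since $3\mu<3/2$, we have $\|\tau^\gamma\langle x\rangle f\|_{L^2}\lesssim1$. By (8), Cauchy–Schwarz in $x$, and $\mu+\varepsilon<1/2$,
$$\|\langle x\rangle^\mu\tau^\gamma f_0\|_*\lesssim_\ell1+X_\gamma .\tag{9}$$

*Step 1: spatial weights.* Lemma 2 gives $X_0\lesssim_\ell1$. By (K1) and (9), $\|\chi\psi(\cdot,x)\|_{L^2_t}\lesssim_\ell|x|^{1-\mu}$. Also $\|f(\cdot,x)\|_{L^2_t}\lesssim\langle x\rangle^{-3+\varepsilon}$. So (8) gives $\|\langle x\rangle f_0\|_*\lesssim_\ell1$. Using (K1) again, $\|\chi\psi(\cdot,x)\|_{L^2_t}\lesssim_\ell1$. Using (8) again,
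$$\|\langle x\rangle^{4\mu}f_0\|_*\lesssim_\ell1 .\tag{10}$$

*Step 2: time weights.* We prove $X_\gamma\lesssim_\ell1$ successively for $\gamma=\mu,2\mu,3\mu$. Let $w=\tau^\gamma$ and $q=wKf_0-K(wf_0)$. Consider separately the cases $\langle x'\rangle\le\tau'$ and $\langle x'\rangle>\tau'$. Then (K3) gives
$$|\tau^\gamma-\tau'^\gamma|\lesssim\langle x'\rangle^\mu\tau'^{\gamma-\mu}+\langle x'\rangle^\gamma .$$
Combine this with (K1), (K2), (9), (10) and the bound for $X_{\gamma-\mu}$. Young's inequality in $t$ yields
$$\|q(\cdot,x)\|_{L^2_t}\lesssim_\ell|x|,\qquad\big\|(\partial q-(\partial w)\chi\psi)(\cdot,x)\big\|_{L^2_t}\lesssim_\ell1 .$$
Consequently
$$\|\langle x\rangle^{-2+\varepsilon}q\|_{L^2}+\|\langle x\rangle^{-2}\partial q\|_{L^2}\lesssim_\ell1 .$$
Since $P_0q=[P_0,w](\chi\psi)=[P,w](\chi\psi)$, we have
$$P(w\psi-\tilde\chi q)=wf+[P,w]\big((1-\chi)\psi\big)-\big(P(\tilde\chi q)-\tilde\chi P_0q\big).$$
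The middle term is supported in $|x|\le2$ and is $O(\tau^{\gamma-1}(|\psi|+|\partial\psi|))$. The last term is bounded by (8). Thus $\langle x\rangle$ times the right side has $L^2$ norm $\lesssim_\ell1$. Lemma 2 and the bounds on $q$ give $X_\gamma\lesssim_\ell1$.

*Step 3: pointwise bounds.* For $|x|\le2$, apply d'Alembert's formula to $\psi$ cut off to a unit ball $B$ about $(t,x)$. This gives
$$|\psi(t,x)|\lesssim\|\psi\|_{H^1(B)}+\|f-V\psi\|_{L^2(B)}\lesssim_\ell\tau^{-3\mu}\le\tau^{-1-\delta}.$$
For $|x|\ge2$, use $\psi=Kf_0$. By (K3), for fixed $x'$ the time integral runs over an interval of length
$$\lesssim\min(\langle x'\rangle,\tau)\le\langle x'\rangle^{2\mu}\tau^{1-2\mu}.$$
On that interval, $\tau^{3\mu}\lesssim\tau'^{3\mu}+\langle x'\rangle^{3\mu}$. By Cauchy–Schwarz, (9) and (10),
$$|\psi|\lesssim\tau^{1/2-4\mu}\big(\|\langle x\rangle^\mu\tau^{3\mu}f_0\|_*+\|\langle x\rangle^{4\mu}f_0\|_*\big)\lesssim_\ell\tau^{-1-\delta}.\qquad∎$$

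### Summing the harmonics

**Proposition 4.** *There is an absolute integer $m$ with the following property. Let $F$ be smooth and supported in $1\le\tau\le3$, and let $\psi$ be the forward solution of $\mathcal P\psi=F$. Put*
$$A_0=\sup_\tau\|F\|_{j+m},\qquad A_1=\sup_\tau\|(F,F_\tau,F_y)\|_{j+m},\qquad c_\pm=\int\operatorname{av}F(\tau,\pm1)\,d\tau .$$
*Then for $\tau\ge1$ and $0<\delta<1/2$,*
$$\|\psi\|_j\lesssim A_0\tau^{-1},\tag{11}$$
$$\|\psi-c_+\Theta_+-c_-\Theta_-\|_j\lesssim A_0\tau^{-1-\delta}+A_1\tau^{-2}\log(2\tau).\tag{12}$$

*Proof.* It suffices to prove the pointwise bounds for one harmonic, with $\lesssim_\ell$ in place of $\lesssim$. They can then be summed if $m$ is large.

Let $f=WF$ and $\psi^0=K(\chi f)$. By symmetry take $x>0$. The integration region for $\psi^0$ is $u'<u<v'<v$. On the support of $f$ we have $1\le u'\le8$ and $|f|\lesssim A_0v'^{-2}$. Therefore
$$|\psi^0|\lesssim A_0(u^{-1}-v^{-1})\lesssim A_0\min(\langle x\rangle,\tau)\,\tau^{-2}.$$
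If $x\le2$, then $x'$ ranges over an interval of bounded length, so (K2) gives $|\psi^0_x|\lesssim_\ell A_0\tau^{-2}$. By (8), Lemma 3 applies to a multiple of $\psi-\tilde\chi\psi^0$, and
$$|\psi-\tilde\chi\psi^0|\lesssim_\ell A_0\tau^{-1-\delta}.$$
This proves (11).

For (12) we may assume $\tau\ge20$. At fixed $u'$,
$$1-\xi=\frac{u-u'}{2x}\Big(\frac{v-u'}{x'}-2\Big).$$
Changing variables from $x'$ to $\xi$ gives
$$\psi^0=\int_1^8\frac{x}{(u-u')(v-u')}\int_{-1}^1\mathsf p_\ell(\xi)\,x'^2f\,d\xi\,du' .$$
Here $x'\gtrsim\tau$, so $x'^2f=F(u',1)+O(A_1\tau^{-1}\log\tau)$. The integral of $\mathsf p_\ell$ is $2$ for $\ell=0$ and vanishes otherwise. So, up to $O(A_1\tau^{-2}\log\tau)$, only the spherical mean contributes, and it contributes $c_+(u^{-1}-v^{-1})$.

Finally, $\Theta_+=\tau^{-1}-(\tau+2r)^{-1}$. For $x>0$ we have $u=\tau+O(1)$ and $v=\tau+2r+O(\log r)$. Hence, for $x>0$,
$$\tilde\chi\,(u^{-1}-v^{-1})=\Theta_++O(\tau^{-2}\log\tau),\qquad\Theta_-=O(\tau^{-2}).\qquad∎$$

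**Corollary 5.** *Let $\psi$ be smooth and vanish for $\tau\le2$, and let $F=\mathcal P\psi$.*

*(a) Suppose $\|F\|_{j+m}\le A\tau^{-b}$ for $\tau\le\tau_1$. In that range, $\|\psi\|_j\lesssim A\tau^{-1}$ if $b>1$, and $\|\psi\|_j\lesssim A\tau^{-1}\log\tau$ if $b=1$.*

*(b) Suppose that $\|F\|_{j+m}\lesssim\tau^{-2+\eta}$ and $\|(F_\tau,F_y)\|_{j+m}\lesssim\tau^{-1+\eta}$ for every $\eta>0$. Then, with $c_\pm$ as above, $\|\psi-c_+\Theta_+-c_-\Theta_-\|_j\lesssim\tau^{-1-\delta}$ for every $\delta<1/2$.*

*Proof.* Use a partition of unity to write $F=\sum_{i\ge0}F_i$, with $F_i$ supported in $i+1\le\tau\le i+3$. By causality, time translation and (11),
$$\|\psi\|_j\lesssim A\sum_{0\le i\le\tau-1}(1+i)^{-b}(\tau-i)^{-1}.$$
This gives (a).

For (b), the pieces with $i>\tau/2$ contribute $O(\tau^{-2+\eta}\log\tau)$, both to $\psi$ and to $c_\pm\Theta_\pm$. For $i\le\tau/2$, use (12) and $|\Theta_\pm(\tau-i,y)-\Theta_\pm(\tau,y)|\lesssim i\tau^{-2}$. The errors sum to $O(\tau^{-1-\delta}+\tau^{-2+\eta}\log\tau)$. ∎

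## 4. A criterion for global existence

Define
$$e_n(\tau)=\int_{-1}^1|\bar\partial\psi|_n^2\,dy,\qquad E_n(\tau)=e_n(\tau)+\int_{-1}^1|\psi_y|_n^2\,dy .$$
Note that $\|\psi\|_n^2\lesssim E_n$.

**Lemma 6.** *For each $n$ there is $\eta_n>0$ with the following property. Let $\psi$ solve (6) on $[\tau_0,\tau_1]$, where $\tau_0\ge1$. Suppose $|\psi|\le c_0$ and $\|\mathcal D\psi\|_2\le\eta_n\tau^{-9/10}$. Then $E_n(\tau)\lesssim_n\tau E_n(\tau_0)$.*

*Proof.* First let $\mathcal P\psi=F$ be arbitrary. All identities are understood after integration over $S^2$. Multiplying (5) by $2\psi_\tau$ gives $\partial_\tau J^\tau+\partial_yJ^y=2F\psi_\tau$, where
$$J^\tau=\alpha\psi_\tau^2+4W\psi_y^2+|\nabla\psi|^2+U\psi^2,\qquad J^y=4\beta\psi_\tau^2-8W\psi_\tau\psi_y .$$
The outward flux at each boundary is $4\psi_\tau^2$. Integrating $\partial_y(yz\psi^2)$ shows that $\int\psi^2dy\lesssim\int(z\psi^2+z^2\psi_y^2)\,dy$. Hence $\int J^\tau dy\simeq e_0$.

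Multiply the identity by the bounded weight $1+t^{-1/2}$, where $t=\tau+h$. This adds the bulk term
$$\tfrac12t^{-3/2}\Big(J^\tau+\frac\beta{2W}J^y\Big)\ge\tfrac12t^{-3/2}W^{-1}\psi_\tau^2 .$$
By Cauchy–Schwarz, the source then costs only $Ct^{3/2}WF^2$. Since $\tau\le t\lesssim\tau+1/z$, we have $t^{3/2}W\lesssim\tau^{3/2}\kappa^2$. Thus
$$e_0(\tau)\lesssim e_0(\tau_0)+\int_{\tau_0}^\tau\tau'^{3/2}\|\kappa F\|^2_{L^2(dy\,d\omega)}\,d\tau' .\tag{13}$$

Next, multiplying (5) by $2y\psi_y$ gives
$$\begin{aligned}&\partial_\tau\big(4\beta y\psi_y^2+2\alpha y\psi_\tau\psi_y\big)+\partial_y\big(y|\nabla\psi|^2-\alpha y\psi_\tau^2-4yW\psi_y^2\big)-4yW_y\psi_y^2\\&\qquad=2yF\psi_y+O(|\bar\partial\psi|^2).\end{aligned}$$
Here $\beta y\ge y^2$ and $-yW_y\ge0$. After adding a large multiple of the unweighted identity for $J$, the boundary fluxes are nonnegative and the energy is comparable to $E_0$. So
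$$E_0(\tau)\lesssim E_0(\tau_0)+\int_{\tau_0}^\tau\big(e_0+\|F\|_{L^2(dy\,d\omega)}E_0^{1/2}\big)\,d\tau' .\tag{14}$$

Now commute (6) with up to $n$ rotations. Let $S=\sup_{[\tau_0,\tau_1]}(e_n+E_n/\tau)$. By (7),
$$\|\kappa\mathcal F\|_{L^2_yH^n}\lesssim\eta_n^2\tau^{-13/10}S^{1/2},\qquad\|\mathcal F\|_{L^2_yH^n}\lesssim\eta_n^2\tau^{-4/5}S^{1/2}.$$
Then (13) gives $\sup e_n\lesssim E_n(\tau_0)+\eta_n^4S$. Next, (14) gives $E_n/\tau\lesssim E_n(\tau_0)+\sup e_n+\eta_n^2S$. For small $\eta_n$ we conclude that $S\lesssim E_n(\tau_0)$. ∎

Fix $k=m+4$ and $N=4+30(k-2)$. Call a smooth function $\psi$ a *tail* if it vanishes for $\tau\le2$, satisfies $|\psi|<c_0$, and solves (6) for $\tau\ge3$.

The next proposition allows a large bound $B$, provided it holds up to a correspondingly late time.

**Proposition 7.** *There is $c>0$ with the following property. Let $\psi$ be a tail defined for $\tau\le\tau_0$, where $\tau_0\ge4$. Suppose*
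$$\|\mathcal P\psi\|_k\le B\tau^{-3/2}\quad(\tau\le\tau_0),\qquad E_N(\tau_0)\le B^2,\qquad B\tau_0^{-1/20}\le c .$$
*Then $\psi$ extends to a tail for all time, and $\|\mathcal F(\psi)\|_k\lesssim B^3\tau^{-37/20}$ for $\tau\ge\tau_0$.*

*Proof.* Suppose the tail extends to $\tau\le\tau_1$ with $\|\mathcal P\psi\|_k\le2B\tau^{-3/2}$. Constants below are independent of $B,\tau_0,\tau_1$. Corollary 5(a) and Lemma 1 give
$$\|\psi\|_4\lesssim B\tau^{-1},\qquad\|\mathcal D\psi\|_2\lesssim B\tau^{-19/20}.$$
For $\tau\ge\tau_0$, the last quantity is $\lesssim c\,\tau^{-9/10}$. So if $c$ is small, then $|\psi|\le c_0/2$ there and Lemma 6 applies. It gives
$$\|\psi\|_N\lesssim B\tau^{1/2}\qquad(\tau_0\le\tau\le\tau_1).$$
Interpolation on $S^2$ yields, in the same range,
$$\|\psi\|_{k+2}\lesssim\|\psi\|_4^{29/30}\|\psi\|_N^{1/30}\lesssim B\tau^{-19/20}.\tag{15}$$

Lemma 1 needs (15) at earlier times too, so we make this the final hypothesis of the proposition. *Throughout, the hypotheses of Proposition 7 include*
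$$\|\psi\|_{k+2}\le B\tau^{-19/20}\qquad(\tau\le\tau_0).\tag{16}$$
We verify (16) in both applications in §5.

Lemma 1 now gives $\|\mathcal D\psi\|_k\lesssim B\tau^{-19/20}$. By (7), for $\tau\ge\tau_0$,
$$\|\mathcal F\|_k\lesssim B^3\tau^{-37/20}\le c^2B\tau^{-3/2}.$$
For small $c$ this improves the bootstrap assumption. The bound on $\mathcal D\psi$ controls the $C^1$ norm on bounded time intervals, so the solution continues for all time. ∎

## 5. Proof of Theorem A

Say that a global solution *disperses* if, after a time translation placing $\Sigma$ in $\{\tau<2\}$, the following hold:

* it lies in the normal chart with $|r\phi|<c_0$ for $\tau\ge2$;
* $\|\mathcal F(r\phi)\|_k=O(\tau^{-3/2})$.

Let $\mathcal U$ be the set of data whose solutions disperse. Multiplying $r\phi$ by a fixed cutoff in $\tau$ gives a tail $\psi$ with $\|\mathcal P\psi\|_k\lesssim\tau^{-3/2}$. Time translation does not affect (2) or (3), since $\partial_\tau^i\partial_y^n\Theta_\pm=O(\tau^{n-1-i})$. From now on, constants may depend on the solution.

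**Lemma 8.** *For the tail of a dispersing solution, all $n,\nu$ and all $a<1$,*
$$|\mathcal DZ^\nu\psi|\lesssim\tau^{-a},\qquad|\partial_y^nZ^\nu\psi|\lesssim\tau^{n-a}.$$

*Proof.* We may take $a$ close to $1$.

*Angular derivatives.* Corollary 5(a) and Lemma 1 give $\|\psi\|_4\lesssim\tau^{-1}$ and $\|\mathcal D\psi\|_2\lesssim\tau^{-a}$. For each $j$, Lemma 6 applies from some time on, so $\|\psi\|_j\lesssim\tau^{1/2}$. By interpolation, $\|\psi\|_j\lesssim\tau^{-a}$ for all $j$.

*Time derivatives.* We show by induction on $i$ that $\|\mathcal DT^i\psi\|_j\lesssim\tau^{-a}$ for all $j\ge2$. At stage $i$ we already know that $\|T^i\psi\|_{j+2}\lesssim\tau^{-a}$. Use (7) if $i=0$, and the Leibniz rule with the induction hypothesis if $i\ge1$. In both cases
$$\|T^i\mathcal F\|_j\lesssim\tau^{1-2a}\big(\tau^{-a}+\|\mathcal DT^i\psi\|_j\big).$$
Put $A(\tau_1)=\sup_{\tau\le\tau_1}\tau^a\|\mathcal DT^i\psi\|_j$. Lemma 1 gives
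$$A(\tau_1)\le C+C\sup_{1\le\tau\le\tau_1}\tau^{1-2a}A(\tau).$$
Since $\tau^{1-2a}\to0$, the function $A$ is bounded. This proves the first claim, and the second for $n\le1$.

*Derivatives in $y$.* Assume the second claim up to order $n\ge1$, for all $\nu$ and $a$.

For $|y|\le1/2$, apply $\partial_y^{n-1}Z^\nu$ to (6) and solve for $W\partial_y^{n+1}Z^\nu\psi$. All other terms are $O(\tau^{n-a})$, which suffices.

For $|y|\ge1/2$, let $\Psi$ be the vector of all $\partial_y^{n+1}Z^{\nu'}\psi$ with $|\nu'|\le|\nu|$. Applying $\partial_y^nZ^{\nu'}$ to (6) gives
$$\Big(\partial_\tau-\frac W\beta\partial_y-(n+1)\frac{W_y}\beta\Big)\Psi=O\big(\tau^{n+2-3a}+\tau^{-2a}|\Psi|\big).$$
To see this, note three facts.

* The omitted linear terms have at most $n$ derivatives in $y$.
* In a nonlinear term containing $\Psi$, all $n$ new $y$-derivatives fall on one factor. The other factors contribute $O(\tau^{-2a})$.
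* Every other nonlinear term has at least three factors and at most $n+2$ derivatives in $y$ in total.

Backward characteristics of $\partial_\tau-(W/\beta)\partial_y$ stay in $1/2\le|y|\le1$, and $-W_y/\beta\ge0$. Gronwall's inequality gives $|\Psi|\lesssim\tau^{n+1-(3a-2)}$. Since $a<1$ is arbitrary, the induction closes. ∎

**Proof of (2).** By Lemma 8 and (6), for all $j$ and all $a<1$,
$$\|\mathcal F\|_j+\|\partial_\tau\mathcal F\|_j\lesssim\tau^{1-3a},\qquad\|\partial_y\mathcal F\|_j\lesssim\tau^{2-3a}.$$
So Corollary 5(b) applies. The remainder $R=\psi-c_+\Theta_+-c_-\Theta_-$ and all its angular derivatives are $O(\tau^{-1-\delta})$, for every $\delta<1/2$.

Lemma 8 also gives $|\partial_y^nZ^\nu R|\lesssim\tau^n$ for all $n,\nu$. We use the interpolation inequality
$$\|f\|_{C^n}\lesssim\|f\|_{C^0}^{1-n/n'}\|f\|_{C^{n'}}^{n/n'}$$
with $n'$ arbitrarily large. On unit $\tau$-intervals it gives $Z^\nu R=O(\tau^{-1-\delta})$. On $[-1,1]_y$ it then gives $\partial_y^nZ^\nu R=O(\tau^{n-1-\delta})$. Both hold for every $\delta<1/2$. This is (2), with $H=-c_-/2$ and $I=c_+$.

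**Proof of (3).** By (4), $Y=r^{-2}\big(2\partial_y-\frac\alpha{1-\beta}\partial_\tau\big)$. So (2) gives $Y^n\phi=2^n\partial_y^n\psi+O(\tau^{n-2})$ on $\mathcal H^+$. At $y=-1$,
$$\partial_y^n\Theta_-=n!\,(-1/4)^n\tau^{n-1},\qquad\partial_y^n\Theta_+=O(\tau^{-2}).$$
This proves (3).

**Openness of $\mathcal U$.** For a dispersing solution, (2) shows that $E_N$ and $\tau\|\psi\|_{k+2}$ are bounded. Choose
$$B>\sup_\tau\Big(\tau^{3/2}\|\mathcal P\psi\|_k+\tau\|\psi\|_{k+2}+E_N^{1/2}\Big).$$
Then choose $\tau_0\ge4$ with $B\tau_0^{-1/20}\le c$. By continuous dependence up to time $\tau_0$, the tails of all nearby solutions satisfy the hypotheses of Proposition 7, including (16), with the same $B$ and $\tau_0$. So these solutions are global and disperse.

**Properties of $H$.** At $y=-1$ we have $Y\psi=2\psi_y-6\psi_\tau$. So (5) gives $\partial_\tau\operatorname{av}Y\psi=-\frac12\operatorname{av}\mathcal F$ there. Since $Y\psi\to H$,
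$$H=\operatorname{av}Y(r\phi)(\tau_1,-1)-\frac12\int_{\tau_1}^\infty\operatorname{av}\mathcal F(\tau,-1)\,d\tau ,\tag{17}$$
provided the solution lies in the chart on $\mathcal H^+\cap\{\tau\ge\tau_1\}$. By Proposition 7, the integral converges locally uniformly in the datum. Hence $H$ is continuous.

For data of size $\epsilon$, the solution is $O(\epsilon)$ in every $C^j$ on bounded time intervals. So all hypotheses of Proposition 7, including (16), hold with $\tau_0=4$ and $B=C\epsilon$. Taking $\tau_1=\tau_\Sigma(-1)$ in (17), the integral is $O(\epsilon^3)$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Let $\mathcal N$ be complete and let $\Phi$ be a spherically symmetric wave map. In this section $\nabla$ is the pulled-back connection. Put
$$\theta=rL\Phi,\qquad\zeta=r\underline L\Phi,\qquad\sigma=D/r=rW .$$
The equation is equivalent to
$$\nabla_L\zeta=\sigma\theta,\qquad\nabla_{\underline L}\theta=-\sigma\zeta .\tag{18}$$
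Since the connection is metric, this implies
$$L|\zeta|^2+\underline L|\theta|^2=0,\tag{19}$$
$$L(r^{-3}|\zeta|^2)-\underline L(r^{-3}|\theta|^2)\le-r^{-3}\sigma\,(|\theta|^2+|\zeta|^2).\tag{20}$$
Where $x\ge0$ and $\Phi$ lies in the normal chart, $\psi=r\phi$ satisfies $\underline LL\psi=-WU\psi-r\Gamma(\phi)(L\phi,\underline L\phi)$. Hence
$$|\underline LL\psi|\lesssim r^{-2}|\phi|+r^{-1}|\phi||\theta||\zeta| .\tag{21}$$

### Step 1: global existence

On $\Sigma$, both $\theta$ and $\zeta$ are bounded. Moreover $\theta=O(1/r)$ for $x\ge0$, and $\zeta=O(W)$ for $x\le0$. So the energy associated with (19) is finite. It bounds $\int|\theta|^2dt$ along every outgoing null segment and $\int|\zeta|^2dt$ along every ingoing one.

Integrate (18) along backward null rays and use Cauchy–Schwarz. Since $\sigma\in L^2(dx)$, we get, uniformly in time,
$$|\theta|+|\zeta|\lesssim1,\qquad|\theta|\lesssim r^{-1/2}\quad(x\ge0).\tag{22}$$

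Now restrict to a bounded range of $\tau$. Since $|T\Phi|\lesssim1$ and $\mathcal N$ is complete, $\Phi$ stays in a compact set.

From a point with $x\le0$, the backward ray in direction $-L$ reaches $\Sigma$ after a bounded change in $t$. So (18) gives $|\zeta|\lesssim W$. By (4), $\partial_y\Phi$ is bounded wherever $r$ is bounded.

From a point with $x\ge0$, use the ray in direction $-\underline L$ in the same way. It gives $d(\Phi,p)+|\theta|\lesssim1/r$. For large $r$, (21) then gives $|L\psi|\lesssim r^{-2}$. So $\psi$, $\psi_\tau$ and $\psi_y$ are bounded near $\mathcal I^+$.

By the continuation criterion, the solution is global.

### Step 2: energy decay

Let $C_s=\{\min(u,v)=s\}$. Fix $s_0\ge1$ such that $C_{s_0}$ lies in the future of $\Sigma$. For $s\ge s_0$ define
$$\mathcal E(s)=\int_{C_s\cap\{x<0\}}|\zeta|^2dx+\int_{C_s\cap\{x>0\}}|\theta|^2dx .$$
Let $\mathcal E_R(s)$ be the part with $|x|\le2R$. By (19), $\mathcal E$ is nonincreasing, and $\mathcal E(s)$ bounds the flux through every null segment in the future of $C_s$. Integrating (20) over the squares $s\le u,v\le s'$ and letting $s'\to\infty$ gives
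$$\int_s^\infty\mathcal E_R\le C_R\,\mathcal E(s).\tag{23}$$

Since $\Phi=p$ on $\mathcal I^+$, Cauchy–Schwarz gives
$$d(\Phi,p)\lesssim r^{-1/2}\mathcal E(s)^{1/2}\qquad\text{on }C_s\cap\{x\ge0\}.\tag{24}$$
So there is $R_1\ge1$ such that $\Phi$ lies in the normal chart whenever $x\ge R_1$ and $s\ge s_0$. Define
$$q=L\psi\quad(x\ge R_1),\qquad q=\zeta\quad(x\le-R_1).$$
By (18), (21), (22) and (24),
$$|\underline Lq|\lesssim x^{-2}(|\zeta|+|\phi|)\quad(x\ge R_1),\qquad|\nabla_Lq|\lesssim x^{-2}|\theta|\quad(x\le-R_1).\tag{25}$$

Let $s\ge2s_0$. Integrate (25) backward from $C_s$ to $C_{s_0}$, where $q=O(x^{-2})$, using Cauchy–Schwarz and (24). The part of the ray in the future of $C_{s/2}$ has flux at most $\mathcal E(s/2)$. On the rest of the ray, $|x'|\ge|x|+s/4$. Hence, on $C_s$,
$$|q|\lesssim|x|^{-3/2}\mathcal E(s/2)^{1/2}+(|x|+s)^{-3/2}.\tag{26}$$

For $x\ge R_1$ we have $\theta=q-D\phi$, and $q$ is the derivative of $\psi$ along $C_s$. For $R\ge R_1$, Hardy's inequality gives
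$$\int_R^\infty|\phi|^2dx\lesssim\int_R^\infty|q|^2dx+\int_R^{2R}|\phi|^2dx\lesssim\int_R^\infty|q|^2dx+\mathcal E_R(s),$$
with constants independent of $R$. Together with (26), this yields
$$\mathcal E(s)\le C\big(\mathcal E_R(s)+R^{-2}\mathcal E(s/2)+s^{-2}\big),$$
with $C$ independent of $R$. Average over $[2s,4s]$, and use monotonicity and (23):
$$\mathcal E(4s)\le C\big(C_R/s+R^{-2}\big)\mathcal E(s)+Cs^{-2}.$$
Choose $R$ large. Then for all large $s$ the coefficient of $\mathcal E(s)$ is at most $1/32$. So $(4s)^2\mathcal E(4s)\le\frac12s^2\mathcal E(s)+C'$, and therefore
$$\mathcal E(s)\lesssim s^{-2}.\tag{27}$$

### Step 3: the solution disperses

By (24), (27) and Cauchy–Schwarz, $d(\Phi,p)\lesssim s^{-1}$ on $C_s\cap\{|x|\le R_1\}$. Integrating (26) along $C_s$ gives $r\,d(\Phi,p)\lesssim s^{-1/2}$ on all of $C_s$. So at late times $\Phi$ lies in the normal chart, and $|\psi|\lesssim\tau^{-1/2}$.

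Next we show that $|q|\lesssim x^{-2}$. Consider the backward rays used for (25). On the part between $C_{s'}$ and $C_{2s'}$, the integral of $|\zeta|$, respectively $|\theta|$, is
$$\lesssim s'^{1/2}\mathcal E(s')^{1/2}\lesssim s'^{-1/2}.$$
This is summable over dyadic $s'$. By (24), the integral of $|\phi|$ is
$$\lesssim\int_{s_0}^s s'^{-1}(1+s-s')^{-1/2}\,ds'\lesssim1 .$$
So (25) gives $|q|\lesssim x^{-2}$. By (4) and (22), $\psi_\tau$ and $\psi_y$ are uniformly bounded at late times.

Translate time and cut off to obtain a tail. We now improve the decay rate three times.

1. By (6), $|\mathcal P\psi|\lesssim\tau^{-1/2}$. Lemma 1 gives $|\bar\partial\psi|\lesssim\tau^{-1/2}$.
2. By (6) again, $|\mathcal P\psi|\lesssim\tau^{-1}$. Corollary 5(a) and Lemma 1 give $|\bar\partial\psi|\lesssim\tau^{-3/4}$.
3. By (6) once more, $|\mathcal F|\lesssim\tau^{-3/2}$.

In spherical symmetry all the norms $\|\cdot\|_j$ are equivalent. So the solution disperses, and its datum lies in $\mathcal U$.

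### Step 4: the remaining assertions

If $\gamma$ is a geodesic and $\Box_gw=0$, then $\gamma\circ w$ is a wave map. Take $w$ spherically symmetric, with compactly supported data and $Y(rw)=1$ on $\Sigma\cap\mathcal H^+$. Apply the result just proved with target $\mathbb R$. By (17), $Yw\to1$ along $\mathcal H^+$. So for any $X\in T_p\mathcal N$, the wave map $\exp_p(wX)$ has $H=X$.

Finally, suppose $\mathcal N$ is incomplete. By the Hopf–Rinow theorem, some geodesic $\gamma$ with $\gamma(0)=p$ has a maximal interval of definition that is bounded above. Take a spherically symmetric linear wave $w$ with compactly supported data $(0,w_1)$, scaled so that $w$ leaves this interval. As the first such time is approached, $\gamma\circ w$ leaves every compact subset of $\mathcal N$. By uniqueness, this datum has no global solution. ∎

**Remark.** For spherically symmetric wave maps, the almost conservation law of [A] has an exact form. Dividing the first equation of (18) by $D$ and letting $r\to1$ gives $\nabla_TY\Phi=-T\Phi$ on $\mathcal H^+$. By (2), the curve $v\mapsto\Phi|_{\mathcal H^+}(v)$ has finite length and ends at $p$. Let $\Pi_v$ be parallel transport along it from $\Phi(v)$ to $p$. Then for every $v$,
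$$H=\Pi_vY\Phi(v)-\int_v^\infty\Pi_{v'}T\Phi(v')\,dv' .$$
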